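\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\OO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\mm{\overline{\mathcal{M}}}
\def\tm{\widetilde{\mathcal{M}}}
\def\zz{\overline{\mathcal{Z}}}
\def\tG{\widetilde{\mathfrak{G}}^r_d}
\def\BN{\mathcal{BN}}
\def\pr{\mathrm{pr}}
\def\ch{\mathrm{ch}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Koszul divisors and Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we compute the classes of the Koszul divisors on $\mm_g$
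from two Wronskians and one integral over the Jacobians of smooth
curves. This gives a short proof of the main theorem of Farkas
\cite[Theorem 1.1]{F}.

The slope of a class $a\lambda-\sum b_j\delta_j$ with $a,b_j>0$ is
$a/\min b_j$. The Brill-Noether divisors of \cite{HM} and \cite{EH1}
have slope $6+12/(g+1)$, and the Slope Conjecture of Harris and
Morrison \cite{HMo} predicted that no effective divisor does better.
Farkas and Popa \cite{FP} disproved it in genus $10$. Farkas
\cite{F2}, \cite{F} then placed their example in a two-parameter
family of virtual divisors defined by syzygies. He found their slopes
by describing the limit linear series over test curves and evaluating
Chern numbers on $C\times W^r_d(C)$. Khosla \cite{Kh} gave a second
calculation. He expressed the class through three tautological classes,
and pushed these forward using three special families of stable curves
and Schubert calculus. Test curves remain the standard tool for such
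problems, see \cite{F3}.

Let $i\geq 0$ and $s\geq 1$, and put $r=2s+si+i$, $g=s(r+1)$ and
$d=r(s+1)$. A general curve of genus $g$ carries
$N=g!\prod_{k=0}^r k!/(s+k)!$ linear series $\mathfrak g^r_d$. Let
$\sigma:\mathfrak G^r_d\to\cM_g$ be the stack of these series, and let
$\mathcal Z_{g,i}$ be the push-forward of the locus of pairs $(C,L)$
with $K_{i,2}(C,L)\neq 0$. We write $\sigma:\tG\to\tm_g$ for the
compactification by limit linear series, over an open substack
$\tm_g\subset\mm_g$ whose complement has codimension at least $2$.

\begin{theorem}\label{main}
The restriction maps
$$H^0\bigl(\mathbf P^r,\wedge^iM_{\mathbf P^r}(2)\bigr)\longrightarrow
H^0\bigl(C,\wedge^iM_L\otimes L^2\bigr),$$
whose degeneracy locus has image $\mathcal Z_{g,i}$, extend to a
morphism $\phi:\cA\to\cB$ of torsion free sheaves of equal rank on
$\tG$ with
$$\sigma_*c_1(\cB-\cA)=a\lambda-b_0\delta_0-\cdots-b_{[g/2]}\delta_{[g/2]}.$$
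The coefficients $a,b_0$ are given by \eqref{ab}, one has
$b_1=12b_0-a$, and the other $b_j$ are given by \eqref{bj}. They
satisfy $b_j\geq b_0>0$, and the slope of the class is
$$\frac a{b_0}=\frac{6f(s,i)}{(i+2)\,s\,h(s,i)},$$
where
\begin{align*}
f={}&(i+2)^4s^7+(i^4+4i^3-16i-16)s^6-(i^4+7i^3+13i^2-12)s^5\\
&-(i^4+2i^3+i^2+14i+24)s^4+(2i^3+2i^2-6i-4)s^3\\
&+(i^3+17i^2+50i+41)s^2+(7i^2+18i+9)s+2i+2,\\
h={}&(i+2)^3s^6+(i^3+2i^2-4i-8)s^5-(i^3+7i^2+11i+2)s^4\\
&-(i^3-5i)s^3+(4i^2+5i+1)s^2+(i^2+7i+11)s+4i+2.
\end{align*}
If $s\geq 2$, then $6<a/b_0<6+12/(g+1)$. If in addition $\phi$ is
generically non-degenerate, then $\zz_{g,i}$ is a divisor on $\mm_g$
violating the Slope Conjecture.
\end{theorem}

Here $M$ denotes the kernel of the evaluation map, and $\zz_{g,i}$ is
the image of the closure of the degeneracy locus over $\cM_g$. Boundary
divisors along which $\phi$ degenerates are not counted in
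$\zz_{g,i}$. The statement in \cite{F} has to be read in the same way:
for $(s,i)=(3,0)$, the extension built there has rank at most $25$ out
of $28$ along $\Delta_{10}$. Generic non-degeneracy is a hypothesis
here, as it is in \cite[Theorem 1.1]{F}. It is known for $s=1$
\cite{V}, for $s=2$ and $i\leq2$ \cite{FP}, \cite{F2}, and for $i=0$
\cite[Theorem 1.5]{F}.

The proof rests on the observation that the Koszul class is determined
by the ramification divisors of $L$ and of $K_C\otimes L^{-1}$. A
qualitative theorem of Eisenbud and Harris places each of these
divisors in the plane spanned by the Brill-Noether and Weierstrass
classes. The Pl\"ucker formula gives one coordinate in this plane. The
other can be read from the coefficient of $\lambda$, which only
involves smooth curves. We show that this coefficient is
$$\tfrac12\bigl(\chi(1)-6\chi((123))+5\chi((12)(34))\bigr)$$
for a suitable character $\chi$ of the symmetric group $S_{g+1}$
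(Theorem \ref{char}). Thus we need no test curves, no Schubert calculus
on degenerate curves, and no enumeration or transversality of limit
linear series. The upper bound on the slope comes from the identity
$$(g+1)a-6(g+3)b_0=-(s-1)\tbinom riN.$$

Several ingredients have a history. The ramification divisor of $L$ is
the divisor $\mathfrak{Lin}^r_d(1)$ of \cite[\S4.2]{F}. Its class is
found there from the same theorem of Eisenbud and Harris together with
test curves, and is used to get the $b_j$ when $i=0$. Farkas and
Tarasca \cite{FT} treat all pointed Brill-Noether divisors in that way.
We use neither calculation. The reduction to tautological classes
follows Khosla, and the analysis of Wronskians on reducible fibres goes
back to Cukierman \cite{Cu}. The weights in Section 3 are those of
Beauville \cite{Be} and Deninger-Murre \cite{DM}, and the top power of
the theta divisor appears in \cite{Mu}.

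The coefficients $a,b_0,b_1$ are obtained by the end of Section 4.
Section 5 treats the $b_j$ with $j\geq2$, which depend on the chosen
extension and are computed in \cite{F} only for $i=0$.

\section{Extending the syzygy map over the boundary}

We work over $\mathbb C$, with rational Chow groups of stacks. Set
$$n=r+1,\quad m=n+s,\quad q=r-i,\quad Q=\binom ri,\quad
w=\frac qr,\quad z=\frac{q(q-1)}{r(r-1)}.$$
We shall often use the identities
\begin{equation}\label{num}
g=ns,\quad q=s(i+2),\quad r+2=(s+1)(i+2),\quad g-1=(s+1)(q-1).
\end{equation}
On the universal curve $\pi:\mm_{g,1}\to\mm_g$, let
$\psi=c_1(\omega_\pi)$ and let $\delta_{j:1}$ be the divisor where the
marked point lies on a component of genus $j$. Put
$\kappa=\pi_*\psi^2=12\lambda-\sum_{j\geq0}\delta_j$ and
\begin{align*}
\BN&=(g+3)\lambda-\frac{g+1}6\delta_0-\sum_{j=1}^{[g/2]}j(g-j)\delta_j,\\
\cW&=-\lambda+\binom{g+1}2\psi-\sum_{j=1}^{g-1}\binom{g-j+1}2\delta_{j:1}.
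\end{align*}
We quote two facts, valid for linear series of any type. Recall that
the adjusted Brill-Noether number is $\rho$ minus the ramification
weight at the marked point.

\begin{theorem}[Eisenbud-Harris]\label{EH}
\textup{(1)} Every linear series on a general pointed curve has
non-negative adjusted Brill-Noether number \cite[Proposition 1.2]{EH1}.

\textup{(2)} Let $g\geq3$, and fix a type of linear series and a
ramification sequence with adjusted Brill-Noether number $-1$. The
pointed curves carrying a series with at least this ramification form a
proper subvariety of $\cM_{g,1}$ with at most one divisorial component.
The class of the closure of this component is a linear combination of
$\BN$ and $\cW$ \cite[Theorems 1.2 and 4.1]{EH2}.
\end{theorem}

\begin{lemma}\label{finite}
Outside a locus of codimension at least $2$ in $\cM_g$, the scheme
$G^r_d(C)$ is finite and consists of complete, base point free series.
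\end{lemma}

\begin{proof}
The locus of pairs $(C,x)$ such that some $\mathfrak g^r_d$ ramifies at
$x$ has a divisorial component dominating $\cM_g$. By Theorem
\ref{EH}(2), it contains the preimage of no divisor of $\cM_g$. So
outside codimension $2$, the curve $C$ has a point $x$ at which no
$\mathfrak g^r_d$ ramifies. This excludes a $\mathfrak g^{r+1}_d$ or a
$\mathfrak g^r_{d-1}$. Each $\mathfrak g^r_d$ contains exactly one
divisor of the form $rx+D$ with $D\geq0$, and $D$ avoids $x$. Hence the
projective scheme $G^r_d(C)$ maps injectively to the affine variety
$\mathrm{Sym}^{d-r}(C-\{x\})$.
\end{proof}

We may therefore shrink $\tm_g$ until $\sigma$ is finite of degree $N$,
and normalize $\tG$ along the boundary. A morphism of vector bundles on
this model gives, by push-forward and coherent extension, a morphism of
torsion free sheaves on the original one with the same class on
$\mm_g$. We write $\av\xi=\frac1N\sigma_*\xi$ for classes on $\tG$ or
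on its universal curve.

Let $L$ be a universal line bundle. As in \cite{F}, it exists only
\'etale locally and up to a twist from the base, and the same goes for
$\cA$ and $\cB$. The line bundle $\det\cB\otimes\det\cA^{-1}$ and its
section $\det\phi$ will be globally defined.

We extend $L$ over one boundary divisor of $\tG$ at a time. Let $O$ be
the strictly henselian local ring at its generic point, let
$X\to\operatorname{Spec}O$ be the universal curve, and let $X_0$ be the
closed fibre.

Over $\Delta_0$, extend $L$ to a family of rank one torsion free
sheaves. The normalization of $X_0$ has no $\mathfrak g^r_{d-1}$,
because $\rho(g-1,r,d-1)=-1$. Hence $L|_{X_0}$ is invertible and
globally generated, with exactly $n$ independent sections.

Over $\Delta_j$ with $1\leq j\leq g/2$, let $\varpi\in O$ be an
equation of $\Delta_j$. On $X$ we have
$\operatorname{div}\varpi=Y_1+Y_2$. The Cartier divisors $Y_1,Y_2$ are
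supported on the components $C_1,C_2$ of $X_0$, which have genera
$j,g-j$ and meet at a point $y$. (If $j=g/2$ we choose a numbering.
This is harmless: an $O$-lattice in a line descends to $\tG$, and
classes can be computed on a finite cover where the numbering is
defined.) Let $L_t$ be the extension of $L$ with degree $j-s+t$ on
$C_1$, so that $L_{t+1}=L_t(Y_2)$. Let $p_0<p_1<\cdots$ be the integers
$t$ with $h^0(C_1,L_t)>h^0(C_1,L_{t-1})$, and call the other integers
\emph{gaps}.

\begin{lemma}\label{twists}
One has $0\leq p_0<\cdots<p_r<m$ and $\sum_{k=0}^r(s+k-p_k)=j$, and
all gaps are less than $m$. For $0\leq t\leq m$,
$$h^0(C_2,L_t)=\#\{k\leq r:p_k\geq t\}\quad\text{and}\quad h^0(X_0,L_t)=n.$$
\end{lemma}

\begin{proof}
By Riemann-Roch, the numbers $s+k-p_k$ are non-negative and eventually
zero. Their sum is the ramification weight at $y$ of the complete
series of $L_t|_{C_1}$ for $t\gg0$, so it is at most $j$ by Theorem
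\ref{EH}(1). The bundle $L_{m-1-t}$ has degree $(g-j)-s+t$ on $C_2$.
It defines in the same way integers $p'_k$ with
$\sum(s+k-p'_k)\leq g-j$. By semicontinuity,
\begin{equation}\label{semi}
n\leq h^0(X_0,L_t)\leq h^0(C_1,L_{t-1})+h^0(C_2,L_t).
\end{equation}
Taking $t=p_k$ with $k\leq r$ gives $p_k+p'_{r-k}\leq m-1$. Therefore
$$g\geq\sum_{k=0}^r(s+k-p_k)+\sum_{k=0}^r(s+k-p'_k)\geq ns=g.$$
So $p_k+p'_{r-k}=m-1$ for $k\leq r$, the two sums equal $j$ and $g-j$,
and $p_k=p'_k=s+k$ for $k>r$. All the claims follow, the last one from
\eqref{semi}.
\end{proof}

We take $L=L_{s+\tau}$, of degree $j+\tau$ on $C_1$, where
\begin{equation}\label{tau}
\tau=\begin{cases}-1&\text{if }j=1,\\
\min(j-1,i)&\text{if }j\geq2\text{ and }g\neq10,\\
\min(j-1,2)&\text{if }j\geq2\text{ and }g=10.\end{cases}
\end{equation}
Now $V=\pi_*L$ and $U=\pi_*(\omega_\pi\otimes L^{-1})$ are vector
bundles of ranks $n$ and $s$, compatible with base change. The classes
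$$\ell=c_1(L)-\tfrac1nc_1(V),\quad u=c_1(U)+\tfrac snc_1(V),\quad
\alpha=\pi_*\ell^2,\quad\beta=\pi_*(\ell\psi)$$
do not change when $L$ is twisted from the base. In computing such
classes we may formally assume $c_1(V)=0$. Grothendieck-Riemann-Roch
gives
\begin{equation}\label{grr}
u=\lambda+\tfrac12(\alpha-\beta).
\end{equation}

Consider the part
$\cdots\to\cK_1\to\cK_0\to\wedge^iV\otimes L^2$ of the Koszul complex
on the universal curve, where $\cK_k=\wedge^{i+1+k}V\otimes L^{1-k}$.
Let $\cF$ be the image of the last map. We define $\phi$ as the induced
map
$$\cA=\operatorname{Coker}\bigl(\wedge^{i+2}V\to\wedge^{i+1}V\otimes V\bigr)
\longrightarrow\cB=\pi_*\cF.$$
Over the divisors $\Delta_j$ with $j\geq2$, the sheaf $\cB$ will be
enlarged in Section 5. Wherever $L$ is globally generated,
$\cK_\bullet$ resolves $\cF=\wedge^iM_L\otimes L^2$. To control
$R^1\pi_*\cF$ we use the argument of Green's vanishing theorem
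\cite[(3.a.1)]{Gr}.

\begin{lemma}\label{green}
Let $L,T$ be line bundles on a nodal curve $C$, with $V=H^0(L)$ of
dimension $n$. Suppose that smooth points $x_1,\ldots,x_n$ impose
independent conditions on $V$, and that no non-zero section of
$\omega_C\otimes(L\otimes T)^{-1}$ vanishes at $q$ of them. Then
$H^1(\cK_1\otimes T)\to H^1(\cK_0\otimes T)$ is surjective. In
particular this holds if $C$ is integral and $h^1(L\otimes T)\leq q$.
\end{lemma}

\begin{proof}
The dual map is the Koszul differential
$$\wedge^qV\otimes H^0\bigl(\omega_C\otimes(L\otimes T)^{-1}\bigr)\to
\wedge^{q-1}V\otimes H^0(\omega_C\otimes T^{-1}).$$
Write an element of its kernel as $\sum_{|I|=q}v_I\otimes u_I$, using a
basis of $V$ dual to the points. Evaluation at $x_k$ gives $u_I(x_k)=0$
for all $I$ containing $k$. Hence every $u_I$ is zero.
\end{proof}

Since $R^1\pi_*$ is right exact and $s\leq q$, we get $R^1\pi_*\cF=0$
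over $\cM_g$ and $\Delta_0$. So on a smooth curve $\phi$ is the
restriction map of Theorem \ref{main}, and its cokernel is
$K_{i,2}(C,L)$ by the definition of Koszul cohomology. Set
$$\cD=\bigotimes_{k\geq0}(\det R\pi_*\cK_k)^{(-1)^k}\otimes\det\cA^{-1}.$$

\begin{proposition}\label{class}
The bundles $\cA$ and $\cB$ have equal rank, and
\begin{equation}\label{D}
c_1(\cD)=Q\bigl(u+w(u-\lambda)+z\alpha\bigr).
\end{equation}
Away from the $\Delta_j$ with $j\geq2$, one has
$\det\cB\otimes\det\cA^{-1}=\cD(Q\,\sigma^*\Delta_1)$.
\end{proposition}

\begin{proof}
Assume $c_1(V)=0$. The higher Chern classes of $V$ do not contribute to
divisor classes on the base. Ignoring them, $\sum(-1)^k\ch(\cK_k)$ is
the coefficient of $x^q$ in
$$\frac{e^\ell(1+x)^n}{1+xe^{-\ell}}
=e^\ell\sum_{k\geq0}x^k(1-e^{-\ell})^k(1+x)^{r-k}.$$
Up to degree $2$ this is $Q\bigl(e^\ell+w(e^\ell-1)+z\ell^2\bigr)$. By
Riemann-Roch, $\cB$ has rank $Q(n-s+wd)=Qn(s+1)$, which equals the rank
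$(i+1)\binom{r+2}{i+2}$ of $\cA$. In particular $\cD$ is invariant
under twisting. As $c_1(\cA)$ is a multiple of $c_1(V)$,
Grothendieck-Riemann-Roch gives \eqref{D}.

It remains to consider $\Delta_1$. There $L=L_{s-1}$, while $p_0=s-1$
and $p_k=s+k$ for $k\geq1$. By Lemma \ref{twists},
$H^0(X_0,L)=H^0(C_2,L)$ and $h^0(C_2,L(-2y))=n-1$, that is,
$h^1(C_2,L(-2y))=s$. Since $C_2$ has no $\mathfrak g^r_{d-1}$, the
bundle $L$ is globally generated. It has degree $0$ on $C_1$, so $L$,
$M_L$ and $\cF$ are trivial on $Y_1$. In the exact sequence
$$0\to\cF|_{C_2}(-2y)\to\cF(-Y_1)|_{X_0}\to\OO_{C_1}(y)^{\oplus Q}\to0$$
both outer terms have $H^1=0$, the first by Lemma \ref{green} with
$T=\OO(-2y)$. Hence
$R^1\pi_*\cF=H^1(Y_1,\cF)\cong(O/\varpi)^{\oplus Q}$, which proves the
last claim.
\end{proof}

\section{The class of the ramification divisors}

Let $\cS$ be the stack of smooth pointed curves $(C,x)$ of genus
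$g\geq3$ with a non-zero tangent vector at $x$. Pulling back a divisor
class from $\mm_{g,1}$ to $\cS$ retains exactly its $\lambda$
coefficient. Let $\pr:\cJ\to\cS$ be the Jacobian, let $\cP$ be the
Poincar\'e bundle trivialized along $x$, and put $F=-R\pi_*\cP$. Since
$\cP(kx)|_x$ is trivial, replacing $\cP$ by any $\cP(kx)$ does not
change the Chern classes of $F$. For a partition $\nu$ we write
$S_\nu(F)=\det\bigl(c_{\nu_k-k+l}(F)\bigr)_{k,l}$.

We need the following case of the Harris-Tu formula \cite{HT}. Let
$E_0\to E_1$ be a map of vector bundles on a smooth variety, with
kernels of dimension at most $n$. Suppose that the locus $Y$ where the
kernel has rank $n$ and the cokernel rank $s$ has codimension $ns$.
Then
\begin{equation}\label{HT}
\begin{aligned}
c_1(\mathrm{Ker}^\vee)\cap[Y]&=S_{(s+1,s^{n-1})}(E_1-E_0),\\
c_1(\mathrm{Coker})\cap[Y]&=S_{(s^n,1)}(E_1-E_0).
\end{aligned}
\end{equation}
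(The second formula follows from the first by the rules of Porteous and
Pieri.)

\begin{theorem}\label{char}
Let $\nu$ be a partition of $g+1$. Denote by $\chi_1,\chi_3,\chi_{22}$
the values of the corresponding irreducible character of $S_{g+1}$ at
$1$, $(123)$, $(12)(34)$. Then
$$\pr_*S_\nu(F)=\tfrac12(\chi_1-6\chi_3+5\chi_{22})\,\lambda.$$
\end{theorem}

\begin{proof}
The Frobenius formula gives
$\pr_*S_\nu(F)=\sum_\varrho\chi^\nu(\varrho)I_\varrho$. Here $\varrho$
runs over the cycle types in $S_{g+1}$, and $I_\varrho$ is a rational
multiple of $\pr_*\prod_k\ch_{\varrho_k}(F)$ that does not depend on
$\nu$. For the identity, $I_1=\pr_*c_1(F)^{g+1}/(g+1)!$.

Say that a class has weight $k$ if pull-back under the doubling map of
$\cJ$ multiplies it by $2^k$. Doubling has degree $2^{2g}$, so $\pr_*$
kills all weights other than $2g$. The class $\xi=c_1(\cP)$ has weight
$1$. By Grothendieck-Riemann-Roch, $\ch_k(F)$ is therefore a sum of
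classes of weight at most $k+1$. Hence $I_\varrho=0$ unless $\varrho$
has at least $g-1$ parts. This leaves the types of $1$, $(12)$, $(123)$
and $(12)(34)$.

The bundle $\Omega=\omega_\pi(-(2g-2)x)$ has degree $0$ and is trivial
along $x$. By Serre duality, the involution
$\cP\mapsto\Omega\otimes\cP^{-1}$ of $\cJ$ fixes $\ch_1(F)$ and changes
the sign of $\ch_2(F)$. So the transpositions contribute nothing.

Put $\theta=-\frac12\pi_*\xi^2$. Then $\pr_*\theta^g=g!$ by
Poincar\'e's formula, and $\pr_*\theta^{g+1}=0$ because $\theta$ has
weight $2$. Since $\pi_*c_1(\Omega)^2=12\lambda$,
$$c_1(F)=-\lambda-\tfrac12\pi_*\bigl(\xi^2-\xi c_1(\Omega)\bigr)
=\tfrac12\lambda-\tfrac18\pi_*\bigl(2\xi-c_1(\Omega)\bigr)^2.$$
The last term is the pull-back of $\theta/4$ under the map
$\cP\mapsto\cP^2\otimes\Omega^{-1}$, which has degree $4^g$. It follows
that $I_1=\lambda/2$.

Finally, apply \eqref{HT} to a two-term complex computing $R\pi_*\cP$,
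with $(1,g)$ in place of $(n,s)$. The locus $Y$ is the zero section,
the kernel is trivial, and the cokernel is the dual Hodge bundle. Thus
$\pr_*S_{(g+1)}(F)=0$ and $\pr_*S_{(g,1)}(F)=-\lambda$. These
partitions give the trivial and the standard representation, so
$$I_1+I_3+I_{22}=0,\qquad gI_1+(g-3)I_3+(g-4)I_{22}=-\lambda.$$
Hence $I_3=-3\lambda$ and $I_{22}=5\lambda/2$.
\end{proof}

For example, $g=3$ and $\nu=(2,2)$ give $9\lambda$, the class of the
hyperelliptic locus.

Let $R$ and $R'$ be the closures, in the universal curve over $\tG$, of
the ramification divisors of $|L|$ and $|K_C\otimes L^{-1}|$ on smooth
curves. Put
$$P=(n^2-1)(s^2-1),\qquad\mu=\frac{(g+4)P}{2m(g-2)(g^2-1)}.$$

\begin{proposition}\label{ram}
One has
$$\av R=n\mu\,\BN+\frac{n^2-1}{g^2-1}\cW,\qquad
\av{R'}=s\mu\,\BN+\frac{s^2-1}{g^2-1}\cW.$$
\end{proposition}

\begin{proof}
Both classes lie in the span of $\BN$ and $\cW$, by Theorem
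\ref{EH}(2) (if $s=1$, then $R'=0$). By the Pl\"ucker formula, $R$,
$R'$ and $\cW$ have fibre degrees $g(n^2-1)$, $g(s^2-1)$ and
$g(g^2-1)$. This gives the coefficients of $\cW$.

Over $\cS$ take $L=\cP(dx)$. The two Wronskians at $x$ are then
sections of $\det V^\vee$ and $\det U^\vee=\det R^1\pi_*L$. By Lemma
\ref{finite} and \eqref{HT}, the $\lambda$ coefficients of $\sigma_*R$
and $\sigma_*R'$ are given by Theorem \ref{char}, with
$\nu=(s+1,s^{n-1})$ and $\nu=(s^n,1)$. Transposing $\nu$ does not
change its character on even permutations. So the second case is the
first with $n$ and $s$ exchanged.

Let $\nu=(s+1,s^{n-1})$. The hook length formula gives
$\chi_1=Nn(g+1)/m$. Let $e_1$ and $e_2$ be the sum of the contents
(column minus row) of the boxes of $\nu$ and the sum of their squares.
The classical formulas for characters in terms of contents (see
\cite{CGS}) read
$$\frac{\chi_3}{\chi_1}=\frac{3\bigl(e_2-\binom{g+1}2\bigr)}{g^3-g},\qquad
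\frac{\chi_{22}}{\chi_1}=\frac{4\bigl(e_1^2-3e_2+g(g+1)\bigr)}{(g^3-g)(g-2)}.$$
In our case $e_1=\frac12g(s-n)+s$ and
$e_2=\frac16g(g-1)(2g-1)-\frac13gP+s^2$. Hence
$$\frac{\chi_3}{\chi_1}=1-\frac{gP+3(g^2-s^2)}{g^3-g},\qquad
\frac{\chi_{22}}{\chi_1}=1-\frac{g(g-4)P+4(g-2)(g^2-s^2)}{(g^3-g)(g-2)}.$$
The $\lambda$ coefficient of $\av R$ is therefore
\[
\frac{n(g+8)P}{2m(g-1)(g-2)}-\frac{s(n^2-1)}{m(g-1)}
=(g+3)n\mu-\frac{n^2-1}{g^2-1}.\qedhere
\]
\end{proof}

\section{The class of the Koszul divisors}

On the universal curve over $\tG$, the Wronskians of $V$ and $U$ have
divisors
\begin{equation}\label{wr}
R+Z\equiv n\ell+\binom n2\psi,\qquad
R'+Z'\equiv-s\ell+\binom{s+1}2\psi-u,
\end{equation}
where $Z$ and $Z'$ are supported over the boundary. Sections which are
independent on a component of a fibre have non-zero Wronskian there. So
$Z$ and $Z'$ involve only reducible fibres.

\begin{lemma}\label{mult}
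At a boundary divisor over $\Delta_j$ with $j\geq1$, put $t=s+\tau$,
and let $\eta\geq0$ be the sum of $p-t$ over all gaps $p>t$. Then
$Z=v_1Y_1+v_2Y_2$ with
$$v_1=\binom{n-\tau}2-\eta,\qquad v_2=\binom{\tau+1}2+j-\eta,$$
and the coefficient of $Y_2$ in $Z'$ is $\eta$.
\end{lemma}

\begin{proof}
Let $t$ vary in $[0,m-1]$, let $k$ run from $0$ to $r$, and put
$V_t=\pi_*L_t$. Consider the inclusions
$V_t\subset V_{t+1}\subset\varpi^{-1}V_t$. On $X_0$ their kernels
consist of the sections vanishing on $C_1$ and on $C_2$ respectively.
By Lemma \ref{twists}, they have dimensions $\#\{p_k>t\}$ and
$\#\{p_k\leq t\}$, which add up to $n$. So the first inclusion has
$\#\{p_k>t\}$ elementary divisors equal to $\varpi$, and the others are
units.

The bundles $L_t$ and $L_{t+1}$ agree at the generic point of $C_1$.
Hence $v_1(t)-v_1(t+1)=\#\{p_k>t\}$. Moreover $v_1(m-1)=0$, since
$H^0(X_0,L_{m-1})$ restricts injectively to $C_1$. Thus
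$v_1=\sum_k(p_k-t)_+$, and by symmetry $v_2=\sum_k(t-p_k)_+$. This
gives
$$v_1+\eta=\binom{m-t}2,\qquad
v_1-v_2=\sum_k(p_k-t)=\binom n2-j-n\tau,$$
which are the stated values.

The same argument applies to $\omega_\pi\otimes L_t^{-1}$ along $C_2$.
The two kernels now have dimensions $h^1(C_1,L_t)$ and
$h^1(C_2,L_{t+1})$. They add up to $s$, and the first is the number of
gaps greater than $t$.
\end{proof}

We push \eqref{wr} forward to $\mm_{g,1}$ and insert Proposition
\ref{ram}. Eliminating $\ell$, and applying $\pi_*(\psi\cdot{-})$ to
the first equation, we obtain
\begin{align}
n\av u&=-2g\mu\,\BN+\frac{gm}2\psi-\frac m{g+1}\cW-\av{sZ+nZ'},\label{u}\\
n\av\beta&=(2g-2)n\mu\,\BN+\frac{n^2-1}{g^2-1}\pi_*(\psi\cW)
-\binom n2\kappa+\pi_*(\psi\av Z).\label{beta}
\end{align}
Since $\psi$ has degree $2j-1$ on a component of genus $j$,
$$\pi_*(\psi\cW)=\binom{g+1}2(12\lambda-\delta_0)-(2g-2)\lambda
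-(g+3)\sum_{j\geq1}j(g-j)\delta_j.$$
With \eqref{grr} and \eqref{D}, these equations determine
$\sigma_*c_1(\cD)$. It remains to read off the coefficients. We write
$A=a/(QN)$ and $B_j=b_j/(QN)$.

\begin{proposition}\label{slope}
One has
\begin{equation}\label{ab}
a=\frac{QN\,f(s,i)}{(q-1)m(g-2)},\qquad
b_0=\frac{QN\,q\,h(s,i)}{6(q-1)m(g-2)}>0.
\end{equation}
If $s\geq2$, then $6<a/b_0<6+12/(g+1)$.
\end{proposition}

\begin{proof}
Modulo the $\delta_j$ with $j\geq1$, equations \eqref{u}, \eqref{beta}
and \eqref{grr} give
\begin{align*}
\av u&=-2s\mu\,\BN+\frac m{n(g+1)}\lambda,\\
\av\alpha&=2(g-1-2s)\mu\,\BN+\frac d{2g-2}\kappa-\frac{2d(n+1)}{n(g+1)}\lambda.
\end{align*}
The linear form $x\lambda-y\delta_0\mapsto(g+1)x-6(g+3)y$ kills $\BN$.
On $\av u$, $\av u-\lambda$ and $\av\alpha$ it takes the values $m/n$,
$-sr(r+2)/n$ and $d(r-1)/n$. By \eqref{D} and \eqref{num},
\begin{equation}\label{K3}
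(g+1)A-6(g+3)B_0=\frac{m-qs(r+2)+(q-1)s(r+2)}n=1-s.
\end{equation}
The coefficient of $-\delta_0$ is
$$B_0=\frac{(g+1)\mu}3\bigl(z(g-1-2s)-s(1+w)\bigr)+\frac q{2(r-1)},$$
and the bracket equals $s(q^2-2q-r)/r-z$. Using \eqref{num} and the
factorization
$$3m(g-2)-(s-1)(n+1)(g+4)=(r-1)\bigl(g(4-s)+5s-2\bigr),$$
we obtain the formulas \eqref{ab} with
\begin{align}
h&=(s^2-1)(g+4)(q^2-2q-r)+(q-1)\bigl(g(4-s)+5s-2\bigr),\label{h}\\
(g+1)f&=(g+3)qh-(s-1)(q-1)m(g-2).\notag
\end{align}
These are the polynomials of Theorem \ref{main}. Indeed, in terms of
$k=i+2$, both descriptions expand to
\begin{align*}
h={}&(s^6+s^5-s^4-s^3)k^3-(4s^5+s^4-6s^3-4s^2-s)k^2\\
&+(5s^4-7s^3-11s^2+3s+4)k-2s^3+7s^2+s-6,\\
f-qh={}&2(s^5-s^3)k^3-(6s^4-s^3-8s^2-3s)k^2\\
&+(3s^3-7s^2-4s+2)k+s^2+s-2.
\end{align*}

If $s=1$, then $\mu=0$ and $B_0>0$. Let $s\geq2$. Then $q\geq2i+4$, so
$q^2-2q-r\geq(q-1)(q-3)$. Also $5s-2\geq4(4-s)$. Hence \eqref{h} gives
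\begin{equation}\label{low}
6B_0\geq\frac qm\bigl((s^2-1)(q-3)+4-s\bigr).
\end{equation}
Since $m=q+i+s+1\leq\frac32q+1\leq2q$, we get
$12B_0\geq s^2-s+3>s-1$. By \eqref{K3},
$$\frac a{b_0}=6+\frac1{g+1}\Bigl(12-\frac{s-1}{B_0}\Bigr),$$
and both inequalities follow.
\end{proof}

Now fix $j\geq1$, and put
$$J=\frac{j(g-j)}{g-1},\qquad\Theta=j+J+\tau(\tau+1).$$
Define a linear form $\varepsilon$ by
$$\varepsilon\Bigl(x\lambda-\sum_ky_k\delta_k\Bigr)=J(12y_0-x)-y_j.$$
On $\BN$, $\lambda$, $\kappa$ and $\pi_*(\psi\cW)$ it takes the values
$0$, $-J$, $-1$ and $-(g^2-1)J$. A bar will denote the average over the
boundary divisors above $\Delta_j$, weighted by their contributions to
$\deg\sigma=N$. Comparing the coefficients of $\delta_{g-j:1}$ in
\eqref{u} and of $\delta_j$ in \eqref{beta}, we find
\begin{align*}
n\,\varepsilon\av u&=\tfrac12m(j-J)-s\bar v_2-n\bar\eta,\\
n\,\varepsilon\av\beta&=-(n^2-1)J+\tbinom n2+(2j-1)\bar v_1+(2g-2j-1)\bar v_2.
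\end{align*}
Lemma \ref{mult} and \eqref{grr} turn this into
\begin{equation}\label{eps}
\varepsilon(\av u-\lambda)=E'_j-\frac{n-s}n\bar\eta,\qquad
\varepsilon\av\alpha=E''_j-\frac{2d}n\bar\eta,
\end{equation}
where
\begin{align*}
E'_j&=\frac{j+J}2-\frac{s\Theta}{2n},\\
E''_j&=nj-(s+1)iJ+\tau(s\tau+s-2j+1)-\frac{(s+1)\Theta}n.
\end{align*}

\begin{proposition}\label{b1}
One has $b_1=12b_0-a\geq b_0$.
\end{proposition}

\begin{proof}
For $j=1$ we have $J=1$, $\tau=-1$ and $\eta=1$, so both expressions in
\eqref{eps} vanish. By \eqref{D},
$\varepsilon\av{c_1(\cD)}=Q\varepsilon(\lambda)=-Q$. Proposition
\ref{class} now gives $\varepsilon\av{c_1(\cB-\cA)}=0$, which is the
claimed equality. By \eqref{K3},
\begin{equation}\label{B1}
(g+1)B_1=6(g-1)B_0+s-1,
\end{equation}
and the inequality follows.
\end{proof}

\section{The remaining boundary coefficients}

Let $2\leq j\leq g/2$, and keep the notation of the previous sections.

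\begin{proposition}\label{ext}
The bundle $\cB$ can be enlarged over $\Delta_j$ so that
\begin{equation}\label{bj}
b_j=Jb_1-QN\bigl((1+w)E'_j+zE''_j-J\bigr),
\end{equation}
with $\tau$ as in \eqref{tau}.
\end{proposition}

\begin{proof}
We first show that $R^1\pi_*\cF=0$. The degrees of $L$ on $C_1$ and
$C_2$ are $j+\tau$ and $g-j+\tau'$, where $\tau'=r-s-\tau$. We have
$$\tau'\geq i+1\quad\text{and}\quad\tau\geq\min(j-1,i).$$
The one exception is $g=10$, $\tau=2$, where these inequalities hold
after exchanging the two components, and we do so for this step.

Choose $n_1=h^0(C_1,L)$ general points on $C_1$ and
$n_2=h^0(C_2,L(-y))$ general points on $C_2$. No non-zero section of
$L|_{X_0}$ vanishes at all of them, and $n_1+n_2=n$ by Lemma
\ref{twists}. Suppose that a section of $\omega_{X_0}\otimes L^{-1}$
vanishes at $q$ of these points, that is, at all but $i+1$. Its
restriction to $C_2$ lies in a space of dimension
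$h^1(C_2,L(-y))=n_2-\tau'\leq n_2-i-1$, so it is zero. The section then
lies in $H^0(K_{C_1}\otimes L^{-1})$. This space is zero if
$\tau\geq j-1$. If $\tau\geq i$, it has dimension
$n_1-\tau-1\leq n_1-i-1$. In both cases the section vanishes, and Lemma
\ref{green} gives $R^1\pi_*\cF=0$.

Since $\tau,\tau'\geq0$, both $h^0(C_1,L)$ and $h^0(C_2,L)$ are
positive. By Lemma \ref{twists}, $H^0(X_0,L)$ surjects onto both
spaces. So $V$ generates $L$ outside a finite subset of $X_0$, and the
homology sheaves $H_k$ of the Koszul complex of $V\otimes\OO_X\to L$
have finite length. The complex $\cK_\bullet\to\cF\to0$ has homology
$H_{i+1+k}$ at $\cK_k$, up to a twist. Thus $\cD$ is obtained from
$\det\cB\otimes\det\cA^{-1}$ by adding the closed point of
$\operatorname{Spec}O$ with multiplicity
$$\sum_{k\geq0}(-1)^k\operatorname{length}H_{i+1+k}.$$
By a theorem of Serre \cite[Chapter IV, Appendix II]{Se}, such a
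partial Euler characteristic of a Koszul complex with homology of
finite length is non-negative. Hence
$\det\cB\otimes\det\cA^{-1}\subset\cD$.

Put $\gamma=Q\bigl((1+w)(n-s)+2zd\bigr)/n>0$. This is an integer.
Indeed, by \eqref{D} and \eqref{grr}, it is the coefficient of
$-c_1(V)$ when $c_1(\cD)$ is expanded in terms of $c_1(L)$ and
$c_1(V)$, and that coefficient is integral by the definition of $\cD$.
We enlarge the $O$-lattice $\cB$ until
$$\det\cB\otimes\det\cA^{-1}=\varpi^{-\gamma\eta}\,\cD.$$
The map $\phi$ remains regular. The factor $\varpi^{-\gamma\eta}$
cancels the terms with $\bar\eta$ in \eqref{eps}, and \eqref{D} gives
\eqref{bj}.
\end{proof}

\begin{proposition}\label{ineq}
One has $b_j\geq b_0$ for $2\leq j\leq g/2$.
\end{proposition}

\begin{proof}
If $s=1$, then $j\leq i+1$ and $\tau=j-1$. So $L=\omega_\pi$ away from
$\Delta_1$, and $\eta=0$. There the class is a combination of $\lambda$
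and $\kappa$, whence $b_j=b_0$.

Let $s\geq2$. For the four genera below $28$, substitution in
\eqref{ab} and \eqref{bj} gives
$$\begin{array}{c|cccc}
g&10&16&21&22\\ \hline
B_0&1&61/35&377/95&256/105\\
B_1&5&65/7&413/19&67/5\\
\min_{j\geq2}B_j&5/3&52/5&146/5&1177/63
\end{array}$$
Now let $g\geq28$. In \eqref{bj} discard the terms with $\Theta$, and
use $w\leq1$, $0\leq\tau\leq\min(j-1,i)$ and $2\leq j\leq2J$. This
gives
$$B_j\geq J(B_1-H),\qquad H=2+z\bigl(4s+2+(3s-2)i\bigr).$$
By \eqref{B1} and $J\geq52/27$, we have $B_1-B_0/J\geq5B_0$. So it
suffices to show that $5B_0\geq H$.

If $s=2$, then $i\geq3$ and $z\leq15/26$. With $k=i+2$, formula
\eqref{ab} reads
$$6B_0=4k-\frac{6k^2}{(2k-1)(3k-2)}\geq4i+6,$$
and $\frac56(4i+6)\geq2+\frac{15}{26}(4i+10)\geq H$.

If $s\geq3$, then $q\geq8$ and $s+i\geq4$. So $q/m\geq3/5$, and
$H\leq3q+4-2s-2i\leq3q-4$. By \eqref{low},
$5B_0\geq\frac12(8q-23)\geq3q-4$.
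\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The morphism $\phi$ was constructed in Section 2 and Proposition
\ref{ext}. Its class and slope are given by Propositions \ref{slope},
\ref{b1}, \ref{ext} and \ref{ineq}. If $\phi$ is generically
non-degenerate, then
$\sigma_*\operatorname{div}(\det\phi)=\zz_{g,i}+\sum_jd_j\delta_j$
with all $d_j\geq0$. Hence
$$[\zz_{g,i}]=a\lambda-\sum_j(b_j+d_j)\delta_j.$$
Since $a>0$, this is a non-zero effective divisor. Its slope is at most
$a/b_0$, which is less than $6+12/(g+1)$ when $s\geq2$.
\end{proof}

\end{document}
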